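# A semicircle proof of optimal covariance change point localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Yu and Rinaldo proved that their algorithm WBSIP locates all changes in a sequence of $p\times p$ covariance matrices to within $O(B^4\kappa^{-2}\log n)$, provided that $\Delta\kappa^2\gtrsim B^4p\log n$. We give a short proof for the same algorithm under the same hypotheses. The difficult part of the known proof is to locate a CUSUM maximizer on an interval containing several changes. We replace that part by one deterministic inequality, which follows from the area formula for a triangle inscribed in a circle. The same inequality also improves their rate for ordinary binary segmentation.

## 1. The theorem

### Model

Let $X_1,\dots,X_n,W_1,\dots,W_n$ be independent centered vectors in $\mathbb R^p$ with $\mathbb E X_iX_i^\top=\mathbb E W_iW_i^\top=\Sigma_i$. Each has sub-Gaussian norm at most $B$, where
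$$\|X\|_{\psi_2}=\sup_{\|v\|=1}\ \sup_{q\ge1}\ q^{-1/2}\big(\mathbb E|v^\top X|^q\big)^{1/q}.$$
The *change points* $\eta_1<\dots<\eta_K$ are the indices $i$ with $\Sigma_i\ne\Sigma_{i+1}$. Put $\eta_0=0$ and $\eta_{K+1}=n$, and assume
$$\eta_k-\eta_{k-1}\ge\Delta\quad(1\le k\le K+1),\qquad \kappa_k:=\|\Sigma_{\eta_k}-\Sigma_{\eta_k+1}\|\ge\kappa>0\quad(1\le k\le K).$$
Matrix norms are operator norms, times are integers, and $L=\log n$. We take $K\ge1$; for $K=0$ only the noise bound (8) and the base case of the induction below are needed. Taking $q=2$ in the norm gives
$$0\le v^\top\Sigma_iv\le2B^2\quad(\|v\|\le1),\qquad\text{and hence}\qquad\kappa_k\le2B^2.\tag{1}$$

For a sequence $y$ of numbers or matrices, write $\bar y_I$ for its average over $I$. Its CUSUM at $s<t<e$ is
$$C_t^{s,e}(y)=\sqrt{\frac{(t-s)(e-t)}{e-s}}\,\big(\bar y_{(s,t]}-\bar y_{(t,e]}\big).$$
We write $WW^\top$ for the sequence $(W_iW_i^\top)_i$, and similarly $XX^\top$ and $\Sigma$.

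### The algorithm WBSIP [1]

The inputs are intervals $(\alpha_m,\beta_m]$, $1\le m\le M$, a threshold $\tau$, and a margin $\delta$.

*Directions.* If $\beta_m-\alpha_m>2pL+1$, let $d_m$ maximize $\|C_t^{\alpha_m,\beta_m}(WW^\top)\|$ over $t\in[\alpha_m+pL,\beta_m-pL]$. Let $u_m$ be a unit vector maximizing $|u^\top C_{d_m}^{\alpha_m,\beta_m}(WW^\top)u|$. For shorter intervals put $u_m=0$. Set $Y_i^m=(u_m^\top X_i)^2$.

*Recursion.* Start with the call $(0,n)$. A call $(s,e)$ does the following.

1. For each $m$, set $s_m=\lceil\max(s,\alpha_m)+\delta\rceil$ and $e_m=\lfloor\min(e,\beta_m)-\delta\rfloor$.
2. If $e_m-s_m\ge2L+1$, let $A_m$ be the maximum of $|C_t^{s_m,e_m}(Y^m)|$ over $t\in[s_m+L,e_m-L]$, attained at $b_m$. Otherwise put $A_m=-1$.
3. Choose $m$ with the largest $A_m$. If $A_m>\tau$, record $b_m$ and call $(s,b_m)$ and $(b_m+1,e)$.

The output is the set of recorded points $\hat\eta_1<\dots<\hat\eta_{\hat K}$.

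The endpoints of the intervals are drawn independently and uniformly from $\{1,\dots,n\}$, independently of the data, subject to $\beta_m-\alpha_m\le R\Delta$. This restriction may be enforced by conditioning or by discarding longer intervals. The proof covers both.

**Theorem 1.** *There is an absolute constant $c_0>0$ with the following property. Fix $a\ge1$ and $R\ge1$, and put*
$$\lambda=aB^2\sqrt{\log n},\qquad c=c_0a,\qquad\epsilon_k=\frac{5000R^3\lambda^2}{\kappa_k^2},\qquad\epsilon=\frac{5000R^3\lambda^2}{\kappa^2}.$$
*Suppose that*
$$\Delta\kappa^2\ge400\,p\lambda^2,\qquad\lambda\le\tau<\kappa\sqrt\Delta/10,\qquad\epsilon\le\delta\le\Delta/20.\tag{2}$$
*Then WBSIP returns $\hat K=K$ and $|\hat\eta_k-\eta_k|\le\epsilon_k\le\epsilon$ for all $k$, with probability at least*
$$1-2Mn^{2-c}-2\cdot9^pn^{2-cp}-\exp\Big(\log\frac n\Delta-\frac{M\Delta^2}{16n^2}\Big).$$

The case $a=1$ gives the main theorem of [1] (Theorem 2 in the arXiv numbering). Our version has explicit constants in (2), has $\kappa_k$ in place of $\kappa$ in the error, and has $n^2$ in place of $n^3$ in the term containing $9^p$. The probability bound is informative only when $c$ is large, and the parameter $a$ makes $c$ as large as desired.

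The condition $R\ge1$ costs nothing: the proof in [1] uses intervals of length between $\Delta$ and $3\Delta/2$. For $R<1$ one can apply Theorem 1 with $R\Delta$ as the spacing bound.

## 2. Previous proofs, and what is new

WBSIP combines the wild binary segmentation of Fryzlewicz [2] with sample splitting and projection, as used by Wang and Samworth [3]. Separate lower bounds in [1], which we do not reprove, show that its signal condition and its rate are optimal up to a factor $\log n$.

The main difficulty is that the interval with the largest CUSUM may contain several changes. The proof in [1] handles this in four stages:

1. It analyzes the shape of the noiseless CUSUM and its decay near a peak, following Venkatraman [4].
2. It shows that the relevant peak is far from the ends of the interval.
3. It obtains a preliminary error bound of order $\lambda\sqrt\Delta/\kappa$.
4. It improves this to $\lambda^2/\kappa^2$ by a least-squares decomposition from [2], estimating the cross terms one by one.

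This is the simplest proof I know of. The same approach gives the univariate theorem in [5], which already has errors depending on the individual $\kappa_k$, and the nonparametric results in [6]. See [7] for a survey.

Other methods avoid the difficulty by changing the estimator. They select the narrowest significant interval [8, 9] or aggregate local tests [10]. Recently, Luo et al. [11] combined narrowest-interval selection with a refinement stage. They remove the logarithm from the error, under a stronger signal condition and an eigengap-type condition. These results do not imply Theorem 1.

**What is new** is Lemma 2 and the way it is used. The lemma says that if $b$ maximizes the CUSUM of an arbitrary sequence, then the CUSUM at $b$ on each subinterval around $b$ has an explicit lower bound. We apply it to the *observed* sequence, on the subinterval between the change points on either side of $b$. There the CUSUM is only of the size of the noise, which forces $b$ to be close to one of those change points. This gives the sharp rate at once and replaces all four stages. Section 5 gives a second application.

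The remaining steps (concentration, the choice of direction, and the induction) follow [1, 2], and are proved here in full. Viewing CUSUM maximizers through the convex geometry of the partial-sum path is a known idea; see for example [12]. The only probabilistic results we quote are Bernstein's inequality and the standard net bound.

## 3. The semicircle inequality

The CUSUM is linear in $y$ and vanishes on constant sequences. Two further facts are immediate from its definition. First,
$$\|C_t^{l,r}(y)\|\le\frac{\big\|\sum_{l<i\le t}y_i\big\|}{\sqrt{t-l}}+\frac{\big\|\sum_{t<i\le r}y_i\big\|}{\sqrt{r-t}}.\tag{3}$$
Second, if $P(i)-P(i-1)=y_i-\mu$ for a constant $\mu$, then
$$C_t^{l,r}(y)=\frac{(r-l)P(t)-(r-t)P(l)-(t-l)P(r)}{\sqrt{(t-l)(r-t)(r-l)}}.\tag{4}$$

Fix $s<e$. For $s\le t<t'\le e$ define the weight
$$w(t,t')=\begin{cases}1&\text{if }t=s\text{ or }t'=e,\\ (t'-t)/(e-s)&\text{otherwise.}\end{cases}$$

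**Lemma 2.** *Let $y$ be a real sequence and let $s\le l<b<r\le e$. Suppose that $|C_t^{s,e}(y)|\le|C_b^{s,e}(y)|$ for $t\in\{l,r\}\setminus\{s,e\}$. Then*
$$C_b^{l,r}(y)^2\ \ge\ w(l,b)\,w(b,r)\,w(l,r)\ C_b^{s,e}(y)^2.$$

*Proof.* Let $N=e-s$. We may assume $C_b^{s,e}(y)\neq0$. Multiply $y$ by a real constant so that $C_b^{s,e}(y)=\sqrt N$. Put
$$P(t)=\sum_{s<i\le t}\big(y_i-\bar y_{(s,e]}\big),\qquad g(t)=\sqrt{(t-s)(e-t)}.$$
The points $Q_t=(t,g(t))$ lie on a semicircle of diameter $N$. Both $P$ and $g$ vanish at $s$ and $e$, and (4) gives $C_t^{s,e}(y)=\sqrt N\,P(t)/g(t)$. Hence $P(b)=g(b)$, $P(l)\le g(l)$ and $P(r)\le g(r)$. By (4) again,
$$\sqrt{(b-l)(r-b)(r-l)}\ C_b^{l,r}(y)\ \ge\ (r-l)g(b)-(r-b)g(l)-(b-l)g(r).\tag{5}$$

Since $g$ is concave, the right side is twice the area of the triangle $Q_lQ_bQ_r$. Twice the area of a triangle is the product of its sides divided by the diameter of its circumcircle. So the right side equals $|Q_lQ_b|\,|Q_bQ_r|\,|Q_lQ_r|/N$.

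Each chord satisfies
$$|Q_tQ_{t'}|^2\ge N(t'-t)\,w(t,t').$$
If $s<t<t'<e$, this says that the chord is at least as long as its horizontal projection. If $t=s$, it is the identity $(t'-s)^2+g(t')^2=N(t'-s)$. The case $t'=e$ is symmetric.

Squaring (5) and inserting the three chord bounds gives $C_b^{l,r}(y)^2\ge N\,w(l,b)\,w(b,r)\,w(l,r)$. ∎

**Lemma 3 (localization).** *Let $R\ge1$, $e-s\le R\Delta$, $H>0$ and $\sigma\ge B^2\sqrt H$. Let $y=f+\xi$ on $(s,e]$, where:*

- *$f$ takes values in $[0,2B^2]$, and $f_i=f_{i+1}$ unless $i$ is a change point;*
- *$|C_t^{l,r}(\xi)|\le\sigma$ whenever $s\le l<t<r\le e$ and $\min(t-l,r-t)\ge H$.*

*Let $b$ maximize $|C_t^{s,e}(y)|$ over $T=[s+H,e-H]$, with maximum $A>0$. If $50R^2\sigma^2/A^2<1$, then some change point $\eta\in T$ satisfies*
$$|b-\eta|\le\max\{H,\ 50R^3\Delta\,\sigma^2/A^2\}.$$

*Proof.* Assume that no change point in $T$ is within distance $H$ of $b$, since otherwise we are done. Let $l$ be the last change point in $T$ before $b$, or $s$ if there is none. Let $r$ be the first change point in $T$ after $b$, or $e$ if there is none. Then $b-l\ge H$ and $r-b\ge H$.

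Any change point strictly between $l$ and $r$ lies outside $T$, and so is within $H$ of $s$ or $e$. Thus $f-f_b$ vanishes on $(l,r]$, except for at most $H$ indices on each side of $b$. By (3), $|C_b^{l,r}(f)|\le2\cdot2B^2H/\sqrt H\le4\sigma$. Therefore $|C_b^{l,r}(y)|\le5\sigma$, and Lemma 2 gives
$$w(l,b)\,w(b,r)\,w(l,r)\le25\sigma^2/A^2.$$

We have $w(l,r)\ge1/R$, and the larger of $w(l,b)$ and $w(b,r)$ is at least $1/(2R)$. Indeed, if $l=s$ or $r=e$, both quantities equal $1$. Otherwise $l$ and $r$ are change points, and
$$w(l,b)+w(b,r)=w(l,r)\ge\Delta/(e-s)\ge1/R.$$
Consequently
$$\min\{w(l,b),w(b,r)\}\le50R^2\sigma^2/A^2<1.$$
A weight below $1$ involves neither $s$ nor $e$. This minimum therefore equals $|b-\eta|/(e-s)$ for a change point $\eta\in\{l,r\}\cap T$. Multiplying by $e-s\le R\Delta$ finishes the proof. ∎

## 4. Proof of Theorem 1

By (1) and (2),
$$\Delta\ge100pL\ge40,\qquad\lambda\sqrt p\le\kappa\sqrt\Delta/20,\qquad L\le\epsilon_k\le\delta.\tag{6}$$
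Write $f_i^m=u_m^\top\Sigma_iu_m$.

### Step 1. The good event

We use two standard facts from [13].

- *Bernstein's inequality* (Proposition 5.16, with Lemma 5.14 and Remark 5.18). There is an absolute $c_*>0$ such that, for a fixed $v$ with $\|v\|\le1$, an index set $I$, and $x>0$,
$$\mathbb P\Big(\Big|\sum_{i\in I}v^\top(X_iX_i^\top-\Sigma_i)v\Big|>B^2x\Big)\le2\exp\big(-c_*\min\{x^2/|I|,\,x\}\big).$$
The same holds for $W$.
- *The net bound* (Lemmas 5.2 and 5.4). There is a set $\mathcal N$ of at most $9^p$ unit vectors such that $\|S\|\le2\max_{v\in\mathcal N}|v^\top Sv|$ for every symmetric matrix $S$.

Put $c_0=c_*/16$. If $|I|\ge qL$, take $x=(a/4)\sqrt{qL|I|}$. The sum then exceeds $(\lambda/4)\sqrt{q|I|}$ in absolute value with probability at most $2n^{-cq}$.

Apply this to $W$ with $q=p$ and $v\in\mathcal N$. Apply it to $X$ with $q=1$ and $v=u_m$, conditionally on $W$ and the random intervals. Take a union bound over the at most $n^2$ integer intervals $I$, and use (3). Outside an event of probability at most $2\cdot9^pn^{2-cp}+2Mn^{2-c}$, for all $m$ and all $l<t<r$,
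$$\|C_t^{l,r}(WW^\top-\Sigma)\|\le\lambda\sqrt p\qquad\text{if }\min(t-l,r-t)\ge pL,\tag{7}$$
$$|C_t^{l,r}(Y^m-f^m)|\le\lambda\qquad\text{if }\min(t-l,r-t)\ge L.\tag{8}$$

Say that interval $m$ *isolates* $\eta_k$ if both $\eta_k-\alpha_m$ and $\beta_m-\eta_k$ lie in $[\Delta/5,\Delta/2]$. Such an interval has length at most $\Delta\le R\Delta$. Each endpoint has at least $3\Delta/10-1\ge\Delta/4$ suitable values. So each draw isolates $\eta_k$ with probability at least $\Delta^2/(16n^2)$, and conditioning on the length restriction only increases this probability. Since $K\le n/\Delta$, every change point is isolated by some interval, except with probability at most $(n/\Delta)\exp(-M\Delta^2/(16n^2))$.

These exceptional probabilities sum to the one in the theorem. From now on assume (7), (8), and that every change point is isolated. The rest of the proof is deterministic.

### Step 2. Every interior change gives a large score

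We show that in any call $(s,e)$,
$$s\le\eta_k-\Delta/2\ \text{ and }\ e\ge\eta_k+\Delta/2\quad\Longrightarrow\quad\max_mA_m\ge\kappa_k\sqrt\Delta/10.\tag{9}$$

Let interval $m$ isolate $\eta=\eta_k$, and put $D=\Sigma_\eta-\Sigma_{\eta+1}$. Let $(l,r]$ be either $(\alpha_m,\beta_m]$ or $(s_m,e_m]$. It contains no other change point. On each side of $\eta$ it extends at least
$$\Delta/5-\delta-1\ge\Delta/8\ge pL+1.$$
So $\eta$ is a candidate both in the search for $d_m$ and in the search for $b_m$.

On such an interval $C_t^{l,r}(\Sigma)=h(t)D$. Here $h(t)=(r-\eta)\sqrt{(t-l)/((r-l)(r-t))}$ for $t\le\eta$, and the mirror-image formula holds for $t\ge\eta$. In particular,
$$0\le h(t)\le h(\eta),\qquad h(\eta)=\sqrt{\frac{(\eta-l)(r-\eta)}{r-l}}\ge\frac{\sqrt\Delta}4.$$

First take $(l,r]=(\alpha_m,\beta_m]$, and omit the superscripts. By (7) and the definitions of $u_m$ and $d_m$,
$$h(\eta)\,|u_m^\top Du_m|\ge|u_m^\top C_{d_m}(\Sigma)u_m|\ge\|C_{d_m}(WW^\top)\|-\lambda\sqrt p\ge\|C_\eta(WW^\top)\|-\lambda\sqrt p\ge h(\eta)\kappa_k-2\lambda\sqrt p.$$
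By (6), $|u_m^\top Du_m|\ge3\kappa_k/5$. Now take $(l,r]=(s_m,e_m]$. By (8) and (6),
$$A_m\ge|C_\eta^{s_m,e_m}(Y^m)|\ge\frac{\sqrt\Delta}4\cdot\frac{3\kappa_k}5-\lambda\ge\frac{\kappa_k\sqrt\Delta}{10}.$$
This proves (9).

### Step 3. Induction

For $0\le j<k\le K+1$, say that a call $(s,e)$ has *type* $(j,k)$ if
$$-\delta\le s-\eta_j\le\delta+1\qquad\text{and}\qquad|e-\eta_k|\le\delta.$$
We claim that such a call, together with its descendants, records one point within $\epsilon_i$ of $\eta_i$ for each $j<i<k$, and nothing else. We use induction on $k-j$. Because of the margin $\delta$, every interval searched in this call satisfies $(s_m,e_m]\subseteq(\eta_j,\eta_k]$.

If $k=j+1$, each $f^m$ is constant on $(s_m,e_m]$. By (8), all $A_m\le\lambda\le\tau$, and the call records nothing.

If $k>j+1$, then (9) applies to every $\eta_i$ with $j<i<k$, since $\delta+1\le\Delta/2$. So the winning score $A=A_m$ satisfies
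$$A\ge\frac{\kappa_i\sqrt\Delta}{10}>\tau\qquad\text{and}\qquad\frac{50R^3\Delta\lambda^2}{A^2}\le\epsilon_i\qquad\text{for all }j<i<k.\tag{10}$$
The call therefore records $b_m$. Also $50R^2\lambda^2/A^2<1$, because $\epsilon_i<R\Delta$.

By (1) and (8), Lemma 3 applies to $Y^m$ on $(s_m,e_m]$, with $f=f^m$, $H=L$ and $\sigma=\lambda$. It gives a change point $\eta_i$ strictly between $s_m$ and $e_m$, so $j<i<k$. By (10) and (6),
$$|b_m-\eta_i|\le\max\{L,\epsilon_i\}=\epsilon_i\le\delta.$$
The two new calls thus have types $(j,i)$ and $(i,k)$, and the claim follows by induction.

The initial call has type $(0,K+1)$, so $\hat K=K$. All errors are at most $\Delta/20$, so the estimates occur in the same order as the change points they estimate. This proves Theorem 1. ∎

## 5. A by-product: a sharper rate for binary segmentation

This section is not needed for Theorem 1. It shows that Lemma 3 also proves, and improves, the other theorem of [1].

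That theorem concerns the algorithm BSOP, which starts with the call $(0,n)$. A call $(s,e)$ with $e-s>2pL+1$ maximizes $\|C_t^{s,e}(XX^\top)\|$ over $T=[s+pL,e-pL]$. If the maximum $A$ exceeds $\tau$, it records the maximizer $b$ and calls $(s,b-1)$ and $(b,e)$.

**Theorem 4.** *With $\lambda$ and $c$ as in Theorem 1, put $\sigma=\lambda\sqrt p$ and $\rho=5000(n/\Delta)^4\sigma^2/\kappa^2$. Suppose that*
$$\sigma+3B^2\sqrt\rho\le\tau<\kappa\Delta/(10\sqrt n).$$
*Then, with probability at least $1-2\cdot9^pn^{2-cp}$, BSOP returns $\hat K=K$ and $\max_k|\hat\eta_k-\eta_k|\le\rho$.*

*Proof.* Work on the event that (7) holds with $X$ in place of $W$. By Step 1 it has the stated probability. By (1) and the hypothesis, $pL+1\le\rho<\Delta/225$. Now say that a call has type $(j,k)$ if $|s-\eta_j|\le\rho$ and $-\rho-1\le e-\eta_k\le\rho$. We use induction on $k-j$ as in Step 3.

Suppose $k=j+1$. Then $\Sigma_i-\Sigma_{\eta_k}$ is nonzero for at most $2\rho$ indices in $(s,e]$, and has norm at most $2B^2$. The CUSUM coefficients form a unit vector, so $\|C_t^{s,e}(\Sigma)\|\le2B^2\sqrt{2\rho}$ by Cauchy–Schwarz. Hence $A\le\tau$, and nothing is recorded.

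Suppose $k>j+1$. Put $\eta=\eta_{j+1}$, $q=\lceil\Delta/2\rceil$ and $P(t)=\sum_{s<i\le t}(\Sigma_i-\bar\Sigma_{(s,e]})$. The three points $\eta$ and $\eta\pm q$ lie in $T$, and
$$\|2P(\eta)-P(\eta-q)-P(\eta+q)\|=q\kappa_{j+1}\ge\kappa\Delta/2.$$
So $\|P(t)\|\ge\kappa\Delta/8$ at one of them. By (4), $\|C_t^{s,e}(\Sigma)\|\ge2\|P(t)\|/\sqrt n$. Therefore
$$A\ge\frac{\kappa\Delta}{4\sqrt n}-\sigma\ge\frac{\kappa\Delta}{10\sqrt n}>\tau.$$

As in [1], choose a unit vector $v$ with $|v^\top C_b^{s,e}(XX^\top)v|=A$. Then $b$ also maximizes the absolute CUSUM of $y_i=(v^\top X_i)^2$ over $T$. Apply Lemma 3 with $f_i=v^\top\Sigma_iv$, $H=pL$ and $R=n/\Delta$, noting that $50R^3\Delta\sigma^2/A^2\le\rho<R\Delta$. It gives a change point $\eta_i\in T$, so $j\le i\le k$, with $|b-\eta_i|\le\rho$.

If $i=j$ or $i=k$, then $\min(b-s,e-b)\le2\rho$. The definition of the CUSUM then gives $\|C_b^{s,e}(\Sigma)\|\le2B^2\sqrt{2\rho}$, so $A\le\tau$, a contradiction. Thus $j<i<k$, and the new calls have types $(j,i)$ and $(i,k)$. ∎

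Theorem 1 of [1] gives the error $\epsilon_n=C_2B^2\kappa^{-1}n^{5/2}\Delta^{-2}\sqrt{pL}$ for thresholds satisfying
$$B^2\sqrt{pL}+2B^2\sqrt{\epsilon_n}<\tau<C_1\kappa\Delta/\sqrt n.$$
Take $a=1$, $C_1=1/10$ and $C_2=100$. This condition and (1) force $\epsilon_n<n/100$. Hence $\rho=\epsilon_n^2/(2n)<\epsilon_n/200$, and the hypothesis of Theorem 4 holds. So Theorem 4 contains that result and squares its relative error $\epsilon_n/n$. For example, when $\Delta\asymp n$ and $\kappa\asymp B^2$, the error bound falls from order $\sqrt{np\log n}$ to order $p\log n$.
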